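\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}
\DeclareMathOperator{\Var}{Var}

\title{Near-Optimal Folding for Folded Reed-Solomon Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Folded Reed-Solomon (FRS) codes of rate $R$ are known to be list decodable up to radius $1-R-\eps$ once the folding parameter is of order $1/\eps^2$. We show that over every finite field, folding $\calO(\eps^{-1}\log^{3/2}(1/\eps))$ already gives lists of polynomial size. This is optimal up to logarithmic factors: some FRS codes with folding $\Theta(1/\eps)$ have superpolynomial lists at this radius.

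For lists of a fixed size $k$, we also enlarge the radius $\frac{k}{k+1}(1-\frac{m}{m-k+1}R)$ obtained for $m$-folded codes by Srivastava and by Chen and Zhang. As a consequence, radius $(1-\eps)(1-R)$ is reached with lists of size $\calO(1/\eps)$ and a folding parameter that does not depend on the rate.

Both upper bounds use windows of evaluation points that overlap a folded symbol only partly. The main new ingredient is a family of multilinear monomials whose degrees are sharply concentrated on intervals of variables.
\end{abstract}

\section{Introduction}

An error-correcting code is a set of strings, called codewords, chosen so that a codeword can still be identified after some of its symbols are corrupted. A code $\mathcal{C}\subseteq\Sigma^N$ has rate $R=\frac1N\log_{|\Sigma|}|\mathcal{C}|$. A decoder that must return a single codeword can handle at most about a $\frac{1-R}{2}$ fraction of errors.

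A list decoder returns all codewords within a given radius of the received word. Over large alphabets this doubles the fraction of errors that can be handled. Random codes have lists of size $\calO(1/\eps)$ at radius $1-R-\eps$, while every code has exponentially large lists at radius $1-R+\eps$. The threshold $1-R$ is called the list decoding capacity, and $\eps$ is the gap to capacity.

\subsection{Folded Reed-Solomon Codes}

Guruswami and Rudra \cite{GR08} found the first explicit codes with polynomial lists at an arbitrarily small gap. They evaluate a polynomial of degree less than $Rn$ at the points $1,\gamma,\ldots,\gamma^{n-1}$ of $\F_q$, and regard each block of $m$ consecutive values as one symbol. The alphabet has size $q^m$, so the \emph{folding parameter} $m$ is the price paid for approaching capacity.

Their decoder slides a window of length $s$ along the evaluation points. It loses about $1/s$ in the radius because the window is short, and about $s/m$ because some windows cross the end of a block. The best compromise is a gap of order $1/\sqrt m$, that is, $m\approx1/\eps^2$. The lists have size $q^{\calO(1/\eps)}$.

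\subsection{Later Improvements}

Subsequent work reduced the list size. Guruswami \cite{Gur11} showed that for $k\le m$, the list at radius
\begin{equation}\label{eq:old}
\frac{k}{k+1}\left(1-\frac{m}{m-k+1}R\right)
\end{equation}
lies in an affine subspace of dimension $k-1$. Kopparty, Ron-Zewi, Saraf and Wootters \cite{KRSW23} gave the first bound independent of $n$, and Tamo \cite{Tam24} sharpened it. Srivastava \cite{Sri25} bounded the list at radius \eqref{eq:old} by $(k-1)^2+1$, and Chen and Zhang \cite{CZ25} independently bounded it by $k$. None of this changed the folding parameter: at a fixed rate, \eqref{eq:old} is $\Omega(1/\sqrt m)$ below capacity for every choice of $k$.

Recently, Brakensiek, Chen, Putterman, Zhang and Zheng \cite{BCPZZ26} showed that in large characteristic, polynomial lists near capacity need no folding at all (see also \cite{Jer26,HKS26}). This fails in small characteristic, where Alrabiah, Goyal and Guruswami \cite{AGG26} and Zhu \cite{Zhu26} found Reed-Solomon codes with superpolynomial lists at a constant gap. So over a general field some folding is needed, and we ask how much.

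\section{Our Results}

We show that the answer is $1/\eps$, up to logarithmic factors. Below, $\calL(g,\eta)$ is the list of codewords at fractional distance less than $\eta$ from $g$.

We begin with lists of size $k$, where we extend \eqref{eq:old} to a family of radii.

\begin{theorem}\label{thm:const}
Consider an $m$-folded Reed-Solomon code of rate $R$. Let $k\ge1$ and $j\ge0$ be integers with $m-k+2j+1>0$. For every received word $g$,
\[
\left|\calL\left(g,\frac{k}{k+1}\left(1-\frac{mR+j(j+1)/k}{m-k+2j+1}\right)\right)\right|\le k .
\]
\end{theorem}

The case $j=0$ is the theorem of \cite{CZ25}, and $j=1$ gives a strictly larger radius whenever $R>1/k$. The case $j=k-1$ gives radius $\frac{k}{k+1}\cdot\frac{m}{m+k-1}(1-R)$. Thus $k=\lceil2/\eps\rceil$ and $m\ge k^2$ suffice for radius $(1-\eps)(1-R)$ at every rate, whereas \eqref{eq:old} is not even positive unless $m>(k-1)/(1-R)$.

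At a fixed rate, Theorem~\ref{thm:const} still leaves a gap of order $1/\sqrt m$. Our main result reduces the gap to nearly $1/m$, with lists of polynomial size.

\begin{theorem}\label{thm:main}
Consider an $m$-folded Reed-Solomon code of rate $R$ and blocklength $n/m$ over any finite field $\F_q$. Let $s\le m$ be a power of two. For every received word $g$,
\[
\left|\calL\left(g,\;1-R-\frac{83\log_2^{3/2}(2s)}{s}\right)\right|\le\min\left\{2q^{s-1},\;n^{\calO(s^3)}\right\}.
\]
The list can be found deterministically in time $q^{\calO(s)}$.
\end{theorem}

In other words, folding $m=\calO(\eps^{-1}\log^{3/2}(1/\eps))$ suffices for radius $1-R-\eps$. For the full-length codes of \cite{GR08}, where $n=q-1$, the alphabet size drops from $n^{\calO(1/\eps^2)}$ to $n^{\widetilde\calO(1/\eps)}$, and the list size and running time are $n^{\widetilde\calO(1/\eps)}$. As far as we know, no polynomial bound valid in every characteristic was available for any $m=o(1/\eps^2)$ at a fixed rate.

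Finally, we show that this dependence on $m$ is essentially the right one.

\begin{theorem}\label{thm:lower}
Fix $R\in(0,1)$, an integer $m\ge1$ and a prime $p\nmid m$. For infinitely many powers $q$ of $p$, the $m$-folded Reed-Solomon code over $\F_q$ with $n=q-1$ and messages of degree less than $Rn$ has a received word $g$ with
\[
\left|\calL\left(g,\;1-R-\frac{\min\{R,1-R\}}{4pm}\right)\right|\ge n^{\Omega(\log n)}.
\]
The implied constant depends on $R$, $m$ and $p$.
\end{theorem}

One can take $p=2$ when $m$ is odd, and $p=\calO(\log m)$ in general. So at any fixed rate, the gap at which all $m$-folded RS codes have polynomial lists is $\widetilde\Theta(1/m)$.

\subsection{Windows that Cross a Block Boundary}

The bounds of \cite{Sri25,CZ25} rest on an inequality of Guruswami and Kopparty \cite{GK16}. If a $d$-dimensional space of polynomials has rank $r$ on a block, then the windows inside that block give its folded Wronskian $(d-r)(m-d+1)$ zeros. A window sharing more than $r$ points with the block also gives zeros. Counting these raises the total to $(d-r)(m-r)$. Theorem~\ref{thm:const} follows from this count and the combinatorial argument of \cite{CZ25}.

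\subsection{Improvements using Higher Degree}

For Theorem~\ref{thm:main} we interpolate a polynomial $Q(X,Y_0,\ldots,Y_{s-1})$, where $Y_u$ stands for $f(\gamma^uX)$. When a window overlaps a correct block, we know the values of the variables in some prefix or suffix $P$ of the window. After shifting by these values, the monomial $\prod_{u\in S}Y_u$ vanishes to order at least $|S\cap P|$. If this number were the same for all monomials of $Q$, a partial window would contribute exactly its share of zeros, and nothing would be lost at the boundary. We show that the actual loss is controlled by the standard deviation of $|S\cap P|$ over the monomials.

We therefore need monomials of degree about $s$ for which these deviations are small. The family must also be closed under taking divisors, so that shifting the variables creates no new monomials. The family of all multilinear monomials has deviations of order $\sqrt s$, which again gives a gap of order $1/\sqrt m$. We bring the deviations down to $\calO(\log^{3/2}s)$ by taking a family that maximizes its entropy minus a penalty for its degree on each dyadic interval.

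\subsection{Discussion}

The statement one would most like is that folding $\calO(1/\eps)$ gives lists of size $\calO(1/\eps)$ at radius $1-R-\eps$ over every field. We neither prove nor refute it. Theorem~\ref{thm:const} has this list size but needs more folding. Theorem~\ref{thm:main} has nearly this folding, but its lists grow with $n$. The obstacle is that our equation for $f$ is not linear, so it does not confine the list to a low-dimensional subspace. We also do not know whether the factor $\log^{3/2}(1/\eps)$ is needed.

\subsection{Related Work}

Windows that cross block boundaries were already used to improve the radius at high rates in \cite{GR08}, and by Brauchle \cite{Bra15} for the linear-algebraic decoder, with lists of size polynomial in $q$. In those arguments a window counts only if all of its values are correct. Interpolation with multiplicities is due to Guruswami and Sudan \cite{GS99}. Concentration of monomial degrees is a classical tool for constructing auxiliary polynomials, as in Roth's theorem on Diophantine approximation, and a carefully chosen monomial set is also central to \cite{BCPZZ26}. Jeronimo \cite{Jer26} obtained list bounds independent of the field size from differential equations, and Lemma~\ref{lem:param} serves the same purpose for our equations. Finally, other explicit codes reach capacity over constant alphabets \cite{JMST25}. Our concern here is the unmodified FRS code.

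\section{Preliminaries}

We write $x^+=\max\{x,0\}$. Logarithms are in base $2$.

\begin{definition}[Folded Reed-Solomon codes]
Let $n=mN$, and let $\gamma\in\F_q^*$ have order at least $n$. For $0\le i<N$, the $i$-th block is $B_i=\{\gamma^{im},\ldots,\gamma^{im+m-1}\}$. The $m$-folded Reed-Solomon code of rate $R$ encodes $f\in\F_q[X]^{<Rn}$ as $(f|_{B_0},\ldots,f|_{B_{N-1}})\in(\F_q^m)^N$.
\end{definition}

We identify a codeword with its polynomial, and view a received word $g$ as a function from $B_0\cup\cdots\cup B_{N-1}$ to $\F_q$.

\begin{definition}[List of codewords]
The distance $\Delta(g,f)$ is the fraction of blocks $B_i$ with $f|_{B_i}\ne g|_{B_i}$. We set $\calL(g,\eta)=\{f\in\F_q[X]^{<Rn}:\Delta(g,f)<\eta\}$.
\end{definition}

We will use two earlier results. The zero-pattern of polynomials $F_1,\ldots,F_n$ at a point $\lambda$ is the set $\{a:F_a(\lambda)=0\}$.

\begin{theorem}[\cite{RBG01}]\label{thm:patterns}
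Over any field, $n$ polynomials of degree at most $D$ in $w$ variables have at most $\binom{nD+w}{w}$ zero-patterns.
\end{theorem}

The next statement is the rate $p^{-2}$ case of \cite[Theorem 1.1]{AGG26}, whose received word is $Z^{M/p}$ (see Section 2.3 there). It is needed only for Theorem~\ref{thm:lower}.

\begin{theorem}[\cite{AGG26}]\label{thm:agg}
Let $p$ be a prime and $M=p^{4t}$. There are $M^{\Omega_p(\log M)}$ distinct polynomials $h\in\F_M[Z]$ such that $\deg(h-Z^{M/p})\le M/p^2$ and $h$ has at least $M/p-\calO_p(M^{3/4})$ distinct roots in $\F_M$.
\end{theorem}

\section{A larger radius for lists of size $k$}

In this section we prove Theorem~\ref{thm:const}. We start by refining the count of zeros in \cite{GK16}. The refinement gains nothing when every deficit $d-r_i$ is $0$ or $1$. See \cite{BCDZ25} for a different refinement, which lowers the right-hand side.

\begin{lemma}\label{lem:wronskian}
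Let $V\subseteq\F_q[X]^{<Rn}$ be a linear subspace of dimension $d\ge1$, and let $r_i$ be the rank of the map $f\mapsto f|_{B_i}$ on $V$. Then
\[
\sum_{i=0}^{N-1}(d-r_i)(m-r_i)\le dRn .
\]
\end{lemma}

\begin{proof}
Choose a basis $h_1,\ldots,h_d$ of monic polynomials with distinct degrees $e_1,\ldots,e_d$. Let $W(X)$ be the matrix whose row $u$, for $0\le u<d$, is $(h_1(\gamma^uX),\ldots,h_d(\gamma^uX))$. The coefficient of $X^{e_1+\cdots+e_d}$ in $\det W$ is the Vandermonde determinant of the distinct elements $\gamma^{e_1},\ldots,\gamma^{e_d}$. So $\det W$ is nonzero and has degree at most $dRn$.

For $x\in\F_q$, define
\[
U_i(x)=\left\{u: 0\le u<d-r_i,\ \gamma^ux=\gamma^{im+a}\text{ for some }0\le a<m-r_i\right\}.
\]
Each pair $(u,a)$ determines one $x$, so $\sum_x|U_i(x)|=(d-r_i)(m-r_i)$.

If $U_i(x)$ is nonempty, the set $U_i(x)+\{0,\ldots,r_i\}$ indexes at least $|U_i(x)|+r_i$ rows of $W(x)$. These rows are evaluations at points of $B_i$, so they span a space of dimension at most $r_i$. Different blocks give disjoint sets of rows. Hence $W(x)$ has corank at least $c=\sum_i|U_i(x)|$. After invertible row operations over $\F_q$, there are $c$ rows of $W(X)$ divisible by $X-x$, so $(X-x)^c$ divides $\det W$. Summing over $x$ proves the lemma.
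\end{proof}

For the rest of this section, fix $k$ and $j$ as in Theorem~\ref{thm:const}, and put
\[
\rho=\frac{mR+j(j+1)/k}{m-k+2j+1}.
\]

\begin{corollary}\label{cor:design}
If $d\le k$ in Lemma~\ref{lem:wronskian}, then $\sum_i(d-r_i)\le\rho dN$.
\end{corollary}

\begin{proof}
Let $z_i=(d-r_i)/d$. The lemma says that the average of $mz_i-dz_i(1-z_i)$ is at most $mR$. It is therefore enough to show, for each $z=z_i$, that
\[
mz-dz(1-z)\ge(m-k+2j+1)z-\frac{j(j+1)}{k}.
\]
The left side minus the right side equals
\[
(k-d)z(1-z)+\frac{(kz-j)(kz-j-1)}{k}.
\]
If $d=k$, then $kz$ is an integer and this is nonnegative. If $d<k$, let $\beta$ be a binomial random variable with parameters $k$ and $z$. The expression is then at least
\[
\frac{kz(1-z)+(kz-j)(kz-j-1)}{k}=\frac{\E[(\beta-j)(\beta-j-1)]}{k}\ge0,
\]
since $\beta$ takes integer values.
\end{proof}

The passage from subspaces to lists is due to Chen and Zhang. We include a short proof.

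\begin{lemma}[Chen-Zhang \cite{CZ25}]\label{lem:cz}
Let $\calS$ be a nonempty set of at most $k+1$ codewords, and let $a_i(\calS)$ be the number of them that agree with $g$ on $B_i$. Then $\sum_i(a_i(\calS)-1)^+\le\rho N(|\calS|-1)$.
\end{lemma}

\begin{proof}
We use induction on $|\calS|$, the case $|\calS|=1$ being trivial. Otherwise, let $f_0,\ldots,f_d\in\calS$ be an affine basis for the affine span of $\calS$, so that $1\le d\le k$. Let $V$ be the span of the differences $f_\ell-f_0$, with ranks $r_i$ as above. Partition $\calS$ into nonempty parts $\calS_0,\ldots,\calS_d$, placing $f$ in $\calS_\ell$ for the least $\ell$ such that $f$ lies in the affine span of $f_0,\ldots,f_\ell$.

Codewords taken from distinct parts are affinely independent. The difference of two codewords that agree with $g$ on $B_i$ lies in the kernel of $f\mapsto f|_{B_i}$ on $V$, which has dimension $d-r_i$. So at most $d-r_i+1$ parts have $a_i(\calS_\ell)>0$, and
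\[
(a_i(\calS)-1)^+\le(d-r_i)+\sum_{\ell=0}^d(a_i(\calS_\ell)-1)^+.
\]
By Corollary~\ref{cor:design} and induction, the sum over $i$ is at most $\rho dN+\rho N(|\calS|-d-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:const}]
For any set $\calS$ of $k+1$ codewords, Lemma~\ref{lem:cz} gives $\sum_ia_i(\calS)\le N(1+\rho k)$. So some member of $\calS$ is at distance at least $1-\frac{1+\rho k}{k+1}=\frac{k}{k+1}(1-\rho)$ from $g$, and is not in the list.
\end{proof}

\section{Getting close to capacity with less folding}

We now prove Theorem~\ref{thm:main}. Fix $s\le m$ and let $U=\{0,\ldots,s-1\}$. For a polynomial $Q\in\F_q[X,Y_0,\ldots,Y_{s-1}]$ and $f\in\F_q[X]$, write
\[
Q[f]=Q\left(X,f(X),f(\gamma X),\ldots,f(\gamma^{s-1}X)\right).
\]
We call $Q$ multilinear if it has degree at most one in each $Y_u$. For $-s<j<m$, let
\[
P_j=\{u\in U:0\le j+u<m\}.
\]
These are the positions of a window starting at $\gamma^{im+j}$ that we assign to the block $B_i$. Since $s\le m$, each $P_j$ is a prefix or a suffix of $U$. There are fewer than $2m$ of these sets, and each $u\in U$ lies in exactly $m$ of them.

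A \emph{down-set} is a nonempty family $\calM$ of subsets of $U$ that is closed under taking subsets. Given $\calM$, probabilities and expectations refer to a uniformly random $S\in\calM$. We define
\[
\mu(\calM)=\E|S|,\qquad \sigma(\calM)=\sum_{-s<j<m}\sqrt{\Var|S\cap P_j|}.
\]
The first step shows that these two quantities control the gap to capacity.

\begin{lemma}\label{lem:interp}
Let $\calM$ be a down-set with $\mu=\mu(\calM)>0$, and suppose that
\[
R+\frac{\sigma(\calM)}{m\mu}<\alpha\le1 .
\]
For every $g$ there is a nonzero multilinear $Q$ with $\deg_XQ\le sn$ such that $Q[f]=0$ for all $f\in\calL(g,1-\alpha)$.
\end{lemma}

\begin{proof}
Write $c_j(S)=|S\cap P_j|$, and let $\tau_j$ be an integer median of $c_j$. A median minimizes the mean absolute deviation, so $\E|\tau_j-c_j|\le\sqrt{\Var c_j}$. Put $\tau=\sum_j\tau_j$ and $D=\alpha N\tau$. Since $\tau\le\sum_j|P_j|=ms$, we have $D\le sn$. We look for
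\[
Q=\sum_{S\in\calM}Q_S(X)\prod_{u\in S}Y_u,\qquad \deg Q_S<D-|S|Rn .
\]
The number of unknown coefficients is at least $|\calM|(D-\mu Rn)=|\calM|N(\alpha\tau-Rm\mu)$.

For $x\in\F_q$, let $\Pi(x)$ be the set of pairs $(i,j)$ with $0\le i<N$, $-s<j<m$ and $\gamma^{im+j}=x$. The sets $P_j$ belonging to distinct pairs in $\Pi(x)$ are disjoint. Indeed, suppose $u\in P_j\cap P_{j'}$ for two such pairs $(i,j)$ and $(i',j')$. Then $\gamma^ux$ is point number $j+u$ of $B_i$ and point number $j'+u$ of $B_{i'}$, which forces $(i,j)=(i',j')$.

Extend $g$ by zero to all of $\F_q$. As $\calM$ is a down-set, for each $x$ we can rewrite $Q$ as
\begin{equation}\label{eq:shift}
Q=\sum_{S\in\calM}Q_{S,x}(X)\prod_{u\in S}\left(Y_u-g(\gamma^ux)\right),
\end{equation}
where $Q_{S,x}$ depends linearly on $Q$. For every $x$ and every $S\in\calM$, we require $Q_{S,x}$ to vanish at $x$ to order at least
\[
\sum_{(i,j)\in\Pi(x)}(\tau_j-c_j(S))^+ .
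\]
In total these are $|\calM|N\sum_j\E(\tau_j-c_j)^+$ homogeneous linear conditions. We have $\sum_j\E c_j=m\mu$, and $y^+-\alpha y\le|y|$ for all real $y$. Therefore
\begin{align*}
\alpha\tau-Rm\mu-\sum_j\E(\tau_j-c_j)^+
&=(\alpha-R)m\mu-\sum_j\E\left[(\tau_j-c_j)^+-\alpha(\tau_j-c_j)\right]\\
&\ge(\alpha-R)m\mu-\sigma(\calM)>0 .
\end{align*}
There are more unknowns than conditions, so a nonzero $Q$ exists.

Now let $f\in\calL(g,1-\alpha)$, and let $A$ be the set of $i$ such that $f$ agrees with $g$ on $B_i$. If $(i,j)\in\Pi(x)$, $i\in A$ and $u\in P_j$, then $f(\gamma^uX)-g(\gamma^ux)$ vanishes at $x$. Substitute $Y_u=f(\gamma^uX)$ in \eqref{eq:shift}. By the disjointness above, the term indexed by $S$ vanishes at $x$ to order at least
\[
\sum_{(i,j)\in\Pi(x),\ i\in A}\left((\tau_j-c_j(S))^++c_j(S)\right)\ge\sum_{(i,j)\in\Pi(x),\ i\in A}\tau_j .
\]
Summing over $x$, the polynomial $Q[f]$ has at least $|A|\tau\ge D$ zeros with multiplicity. Its degree is less than $D$, so $Q[f]=0$.
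\end{proof}

Next, we construct a down-set with $\mu$ large and $\sigma$ small.

\begin{lemma}\label{lem:downset}
Let $s=2^h\le m$ and $H=h+1$. There is a down-set $\calM$ with
\[
\mu(\calM)\ge s/10\qquad\text{and}\qquad\sigma(\calM)\le2m\sqrt{17H^3}.
\]
\end{lemma}

\begin{proof}
A dyadic interval is a subset of $U$ of the form $\{a2^\ell,\ldots,(a+1)2^\ell-1\}$ with $0\le\ell\le h$. For a down-set $\calM$, let $T_I(\calM)=\max_{S\in\calM}|S\cap I|$. Choose a down-set $\calM$ that maximizes
\[
\Psi(\calM)=\log|\calM|-\frac1{2H}\sum_{I\text{ dyadic}}T_I(\calM).
\]

We first bound the mean. The family of all subsets has $\Psi=s/2$, so $\log|\calM|\ge s/2$. By subadditivity and concavity of entropy, $\log|\calM|\le s\,\mathrm{h}_2(\mu(\calM)/s)$, where $\mathrm{h}_2$ is the binary entropy function. Since $\mathrm{h}_2(1/10)<1/2$, we get $\mu(\calM)\ge s/10$.

Now fix a dyadic interval $I$ and a real number $0<y\le T_I(\calM)$. The sets $S\in\calM$ with $|S\cap I|\le T_I(\calM)-y$ form a down-set. Passing to it lowers $T_I$ by at least $y$ and raises no other $T_{I'}$. By maximality of $\Psi$,
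\[
\Pr\left[T_I(\calM)-|S\cap I|\ge y\right]\le2^{-y/(2H)}.
\]
For larger $y$ the probability is zero. Hence
\begin{equation}\label{eq:dyadic}
\Var|S\cap I|\le\E\left(T_I(\calM)-|S\cap I|\right)^2\le\int_0^\infty2y\,2^{-y/(2H)}\,dy=\frac{8H^2}{(\ln2)^2}\le17H^2 .
\end{equation}

It remains to pass from dyadic intervals to a prefix or suffix $P$. Let $\phi_\ell(u)$ be the density of $P$ in the dyadic interval of length $2^\ell$ containing $u$. Put $\psi_\ell=\phi_\ell-\phi_{\ell+1}$ for $\ell<h$, and $\psi_h=\phi_h$. Then $\mathbf 1_P=\psi_0+\cdots+\psi_h$, and $\psi_h$ is a constant in $[0,1]$. At most one dyadic interval of each length meets both $P$ and its complement. So for $\ell<h$ we have $\psi_\ell=c(\mathbf 1_{I'}-\mathbf 1_{I''})$, where $|c|\le1/2$ and $I',I''$ are the halves of a dyadic interval of length $2^{\ell+1}$.

Let $\oplus$ denote bitwise addition modulo $2$ on $U$. For $v\in U$, define
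\[
Z_\ell(v,S)=\sum_{u\in U}\psi_\ell(u\oplus v)\left(\mathbf 1[u\in S]-\Pr[u\in S]\right).
\]
The map $u\mapsto u\oplus v$ permutes the dyadic intervals. Thus \eqref{eq:dyadic} and the triangle inequality give $\E_SZ_\ell(v,S)^2\le17H^2$ for every $v$. For $\ell<\ell'$, replacing $v$ by $v\oplus2^\ell$ negates $Z_\ell$ and fixes $Z_{\ell'}$. So the cross terms vanish when $v$ is uniformly random, and
\[
\E_v\Var_S|(S\oplus v)\cap P|=\E_v\E_S\Big(\sum_{\ell=0}^hZ_\ell\Big)^2=\sum_{\ell=0}^h\E_v\E_SZ_\ell^2\le17H^3 .
\]
Each family $\calM\oplus v=\{S\oplus v:S\in\calM\}$ is a down-set with the same mean as $\calM$. Applying the last bound to every $P_j$, and using concavity of the square root, gives $\E_v\,\sigma(\calM\oplus v)\le2m\sqrt{17H^3}$. Some $v$ therefore gives the required down-set.
\end{proof}

We are left with counting the solutions of $Q[f]=0$. The first bound is the root-finding step of Guruswami and Rudra, written for an element $\gamma$ that need not be primitive.

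\begin{lemma}[Guruswami-Rudra \cite{GR08}]\label{lem:roots}
If $Q$ is nonzero and multilinear, then $Q[f]=0$ has at most $2q^{s-1}$ solutions $f\in\F_q[X]^{<Rn}$.
\end{lemma}

\begin{proof}
Let $\xi$ be a root of $X^{q-1}-\gamma$ in an extension of $\F_q$. Then $\xi^{q^u}=\gamma^u\xi$, so the degree of $\xi$ over $\F_q$ is the order of $\gamma$, which is at least $n$. Hence $f(\xi)$ determines $f$, and $f(\gamma^u\xi)=f(\xi)^{q^u}$.

Divide $Q$ by the largest possible power of the minimal polynomial of $\xi$. Distinct sets $S$ have distinct sums $\sum_{u\in S}q^u$, so $Q(\xi,Z,Z^q,\ldots,Z^{q^{s-1}})$ is now a nonzero polynomial in $Z$. It has degree at most $2q^{s-1}$, and $f(\xi)$ is a root of it for every solution $f$.
\end{proof}

To remove the dependence on $q$, we solve the equation one coefficient at a time, following the Newton polygon method. Only $\calO(s^2)$ coefficients fail to be determined by the earlier ones.

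\begin{lemma}\label{lem:param}
Let $Q$ be nonzero and multilinear, with $\deg_XQ\le sn$. The solutions $f\in\F_q[X]^{<Rn}$ of $Q[f]=0$ are covered by the images of $n^{\calO(s^2)}$ polynomial maps $\F_q^{s^2+2s}\to\F_q[X]^{<Rn}$, each of degree $n^{\calO(s)}$.
\end{lemma}

\begin{proof}
Let $\nu$ denote the order of vanishing at $X=0$, and let $\partial_T=\prod_{u\in T}\partial/\partial Y_u$. For multilinear $P$, in any characteristic,
\begin{equation}\label{eq:taylor}
P[f+\phi]=\sum_{T\subseteq U}(\partial_TP)[f]\prod_{u\in T}\phi(\gamma^uX).
\end{equation}

Fix a solution $f=\sum_jf_jX^j$, and write $f_{<j}$ for its remainder modulo $X^j$. For $0\le t\le s$, let $\nu_t=\min_{|S|=t}\nu((\partial_SQ)[f])$. Then $\nu_0=\infty$. Differentiating along a maximal monomial of $Q$ shows that some $\nu_t$ is finite, and every finite $\nu_t$ is at most $2sn$. Let $J_t$ be the set of integers $0\le j<Rn$ for which $t$ is the unique minimizer of $\nu_t+jt$. As a function of $j$, the minimum is concave and piecewise linear with at most $s$ pieces. So $J_1,\ldots,J_s$ are disjoint intervals, and fewer than $s$ indices lie in none of them.

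\emph{A recursion on each interval.} Fix a nonempty $J_t$, with least element $j_0$. Take a set attaining $\nu_t$, remove one element to get a set $S'$, and let $P=\partial_{S'}Q$. By the definition of $J_t$, for all $j\in J_t$ and $T\subseteq U$,
\begin{equation}\label{eq:newton}
\nu((\partial_TP)[f])+j|T|\ge\nu_t+j,\qquad\text{with equality only if }|T|=1 .
\end{equation}
Let $b_u$ be the coefficient of $X^{\nu_t}$ in $(\partial_{\{u\}}P)[f]$. By the choice of $S'$, the polynomial $b(Z)=\sum_{u\in U}b_uZ^u$ is nonzero. Call $j\in J_t$ \emph{exceptional} if $b(\gamma^j)=0$. Fewer than $s$ indices of $J_t$ are exceptional.

Apply \eqref{eq:taylor} with $\phi=f_{<j}-f$. By \eqref{eq:newton}, for $j\in J_t$ the coefficient of $X^{\nu_t+j}$ in $P[f_{<j}]$ is $-b(\gamma^j)f_j$.

We compute this coefficient a second way. Let $c_{T,e}$ be the coefficient of $X^e$ in $(\partial_TP)[f_{<j_0}]$. It is a polynomial of degree at most $s-|T|$ in $f_0,\ldots,f_{j_0-1}$. Applying \eqref{eq:taylor} to $\partial_TP$ with $\phi=f_{<j_0}-f$, and using \eqref{eq:newton} at $j_0$, gives
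\[
c_{\{u\},\nu_t}=b_u,\qquad\text{and}\qquad c_{T,e}=0\ \text{ if }|T|\ge2\text{ and }e+j_0|T|\le\nu_t+j_0 .
\]
Expanding $P[f_{<j}]$ around $f_{<j_0}$, we obtain for $j\in J_t$ with $j>j_0$ that
\begin{equation}\label{eq:recursion}
-b(\gamma^j)f_j=\sum c_{T,e}\prod_{u\in T}\gamma^{ui_u}f_{i_u}.
\end{equation}
The sum is over $T$, $e$ and indices $j_0\le i_u<j$ with $e+\sum_ui_u=\nu_t+j$. We keep only the terms with
\begin{equation}\label{eq:weight}
\sum_{u\in T}(i_u-j_0)<j-j_0 .
\end{equation}
This loses nothing: \eqref{eq:weight} is automatic when $|T|\le1$, and when $|T|\ge2$ the discarded terms have $c_{T,e}=0$.

\emph{Degrees.} Let $\pi$ be the inverse of the product of $b(\gamma^j)$ over the non-exceptional $j\in J_t$. Regard $\pi$, the coefficients $f_0,\ldots,f_{j_0}$ and the exceptional coefficients as inputs. For non-exceptional $j$, we write $1/b(\gamma^j)$ as $\pi$ times the other factors, a polynomial of degree at most $sn$ in the inputs.

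We claim that for $w\ge1$ with $j_0+w\in J_t$, recursion \eqref{eq:recursion} expresses $f_{j_0+w}$ as a polynomial of degree at most $2sn(2w-1)$ in the inputs. An exceptional coefficient is itself an input. Otherwise, consider one term of \eqref{eq:recursion}, divided by $b(\gamma^j)$. The factors $1/b(\gamma^j)$, $c_{T,e}$ and the copies of $f_{j_0}$ have total degree at most $2sn$. The other factors have the form $f_{j_0+w_a}$ with $w_a\ge1$, and $\sum_aw_a\le w-1$ by \eqref{eq:weight}. By induction the term has degree at most $2sn\left(1+\sum_a(2w_a-1)\right)\le2sn(2w-1)$, as claimed.

\emph{The maps.} Take as parameters the coefficients whose indices lie in no $J_t$, together with $\pi$, $f_{j_0}$ and the exceptional coefficients of each nonempty $J_t$. There are at most $s^2+2s$ of them. Going through the intervals from left to right expresses all of $f$ as a polynomial map of degree at most $(4sn^2)^s$ in the parameters. Given $Q$, this map depends only on the following data for each $t$: the interval $J_t$, the number $\nu_t$, the set $S'$ and the exceptional indices. There are $n^{\calO(s)}$ choices for each $t$, and so $n^{\calO(s^2)}$ maps in all.
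\end{proof}

The main theorem now follows.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H=\log(2s)$ and $\alpha=R+83H^{3/2}/s$. We may assume $\alpha<1$, since otherwise the list is empty. The down-set of Lemma~\ref{lem:downset} satisfies
\[
\frac{\sigma(\calM)}{m\,\mu(\calM)}\le\frac{20\sqrt{17}\,H^{3/2}}{s}<\frac{83H^{3/2}}{s}.
\]
So Lemma~\ref{lem:interp} gives a nonzero multilinear $Q$ with $Q[f]=0$ on the list, and Lemma~\ref{lem:roots} bounds the list size by $2q^{s-1}$.

For the second bound, let $F$ be one of the maps in Lemma~\ref{lem:param}. Consider the $n$ polynomials $\lambda\mapsto F(\lambda)(\gamma^a)-g(\gamma^a)$, for $0\le a<n$. A member of the list agrees with $g$ at more than $Rn$ points, so it is determined by the set of these points. Distinct members in the image of $F$ therefore give distinct zero-patterns. By Theorem~\ref{thm:patterns} there are $n^{\calO(s^3)}$ of them, and summing over the $n^{\calO(s^2)}$ maps preserves this bound.

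We turn to the running time. A maximizer of $\Psi$ contains every set that obeys its bounds $T_I$, since adding such sets would increase $\Psi$. It can thus be found by trying all $\prod_I(|I|+1)=2^{\calO(s)}$ choices of these bounds, and we can try all $s$ shifts $v$. We find $Q$ by solving a linear system of size $2^s\,\mathrm{poly}(n)$. Berlekamp's deterministic algorithm \cite{Ber70} finds the minimal polynomial of $\xi$ and the roots in Lemma~\ref{lem:roots} in time $q^{\calO(s)}$. Each root gives at most one candidate $f$, which we compare with $g$.
\end{proof}

\section{How much folding is necessary}

In this section we prove Theorem~\ref{thm:lower}. The polynomials of Theorem~\ref{thm:agg} have almost as many roots as their degree, and they share their top coefficients. Multiplying $m$ shifted copies of such a polynomial turns each root into a whole block of roots. The degree grows by a factor of $m$ while the shared top coefficients survive, so the gap to capacity is divided by $m$.

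\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\theta=\min\{R,1-R\}$, and choose $b\in\{\lceil1/\theta\rceil,\lceil1/\theta\rceil+1\}$ not divisible by $p$. Then $1/\theta\le b<2/\theta$. Since $p\nmid mb$, there are infinitely many $M=p^{4t}$ with $M\equiv1\pmod{mb}$. All asymptotics below are for $M\to\infty$.

Let $q=M^{mb}$ and $n=q-1$, and let $\gamma$ generate $\F_q^*$. The number $n/(M-1)=\sum_{a<mb}M^a$ is divisible by $mb$, so $e=n/(mb(M-1))$ is an integer. The element $\omega=\gamma^e$ has order $mb(M-1)$, and $\omega^{mb}$ generates $\F_M^*$. For each polynomial $h$ of Theorem~\ref{thm:agg}, define
\[
\widehat h(Z)=\prod_{u=0}^{m-1}h(\omega^{-u}Z).
\]

We first check that these products are distinct. The polynomial $\widehat h$ has degree $mM/p$, and has at least $M/p-o(M)$ roots in each of the $m$ disjoint cosets $\omega^u\F_M^*$. So it has at most $M/p+o(M)$ roots in $\F_M^*$. If $\widehat h=\widehat{h'}$, these include the roots of both $h$ and $h'$ in $\F_M^*$. Then $h$ and $h'$ share $M/p-o(M)>M/p^2$ roots, which forces $h=h'$.

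Next we count blocks of zeros. At $X=\gamma^{im+u}$, the $u$-th factor of $\widehat h(X^e)$ equals $h(\omega^{im})$. So $\widehat h(X^e)$ vanishes on $B_i$ whenever $h(\omega^{im})=0$. As $i$ runs over the $N/b$ multiples of $b$ below $N$, the element $\omega^{im}$ takes each value in $\F_M^*$ equally often. Thus $\widehat h(X^e)$ vanishes on at least $(\frac1{pb}-o(1))N$ blocks $B_i$ with $b\mid i$.

Replacing one factor at a time shows that
\[
\deg\left(\widehat h(X^e)-\widehat{h'}(X^e)\right)\le D_0:=e\left(\frac{(m-1)M}{p}+\frac{M}{p^2}\right)=\left(\frac1{pb}-\delta+o(1)\right)n,
\qquad\delta=\frac{p-1}{p^2bm}.
\]
Let $w$ be the largest integer with $mw+D_0<Rn$. Then $w/N=R-\frac1{pb}+\delta+o(1)$. Since $1/b\le R\le1-1/b$ and $0<\delta<\frac1{pb}$, we have $0\le w\le N-N/b$ for large $M$. Choose $w$ blocks $B_i$ with $b\nmid i$, and let $G$ be the monic polynomial of degree $mw$ that vanishes on them.

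Fix one polynomial $h_0$ of the family. Let $g$ be the evaluation of $G(X)\widehat{h_0}(X^e)$, and put
\[
f_h(X)=G(X)\left(\widehat{h_0}(X^e)-\widehat h(X^e)\right).
\]
These are distinct polynomials of degree less than $Rn$, and there are $M^{\Omega(\log M)}=n^{\Omega(\log n)}$ of them. Each $f_h$ agrees with $g$ on every block where $G(X)\widehat h(X^e)$ vanishes. The fraction of such blocks is at least
\[
\frac wN+\frac1{pb}-o(1)=R+\delta-o(1).
\]
Finally, $\delta\ge\frac1{2pbm}>\frac{\theta}{4pm}$, so for large $M$ every $f_h$ lies in the stated list.
\end{proof}

\end{document}
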